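\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}
\title{Semi-classical Einstein equations beyond slow roll: the decay law of the cosmological term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inflaton subject to thermal and quantum noise keeps fluctuating around its ground state. Using a slow-roll equation in which the scale factor $a$ is a prescribed function of the field, Haba obtained a residual cosmological constant $\Lambda\simeq\gamma^{4/3}$, where $\gamma$ is the strength of the thermal noise. We remove both approximations. If $a$ is frozen, the $\gamma^{4/3}$ law holds without slow roll, and we find its coefficient. If $a$ obeys the Friedmann equation, no constant survives. We prove that the energy density then behaves as $\rho\simeq\gamma^{4/3}a^{-2}$, with a random coefficient governed by an exactly solvable diffusion. The universe coasts, and $\langle\rho\rangle\sim 3C_*/(8\pi Gt^2)$. The number $C_*$ is found explicitly. It depends only on the number of fields and the order of the minimum, and $C_*\approx1.14$ for the double-well potential.
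\end{abstract}

\section{Introduction}\label{s1}

The energy density of a scalar field which has not reached its ground state acts in the Einstein equations as a time-dependent cosmological term. For long waves, quantum fluctuations can be represented by the noise of Starobinsky and Vilenkin \cite{star,vil}, and an environment adds a thermal noise \cite{berera,bmr}. One would like to know how much energy these fluctuations leave in the field at large time.

Haba \cite{haba} studied this question for double-well potentials and found a positive limit $\Lambda\simeq\gamma^{4/3}$, with an unspecified coefficient. The calculation rests on two approximations. The first is slow roll, which, as noted in \cite{haba}, is violated at the minimum, where the stationary distribution is concentrated. The second is that the scale factor in the thermal noise $\gamma a^{-3/2}\partial_tB$ is replaced by a function $a(\phi)$ taken from the noiseless motion. This function has a finite value at the minimum, whereas the true scale factor keeps growing. Phase-space equations were written down in \cite{hint,hepj}, but their large-time behavior was obtained only after the same two approximations.

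In this paper we determine the large-time behavior without either approximation. We allow $D$ fields and minima of any order $2n$. For the double-well potential ($D=n=1$) the results are as follows, with $\kappa^2=8\pi G/3$.
\begin{enumerate}
\item[(i)] If $a$ is frozen at a value $a_c$, the second-order equation has an exact stationary distribution. As $\gamma\to0$ its mean energy density is
\[
\Lambda\sim\frac{\Gamma(4/3)}{\Gamma(2/3)}\,\frac{\gamma^{4/3}}{(4\kappa)^{2/3}a_c^{2}} .
\]
\item[(ii)] If $a$ evolves, then $\rho\to0$ and it is $a^2\rho$ that becomes stationary. For every $\gamma>0$, as the number of e-folds grows,
\[
\Pr(a^2\rho>z)\to\exp\Big(-\frac{4\kappa z^{3/2}}{3\gamma^2}\Big).
\]
\item[(iii)] In cosmic time $a/t$ converges in law, and
\[
\langle H\rangle\sim\frac1t,\qquad \langle\rho\rangle\sim\frac{3C_*}{8\pi Gt^2},\qquad 1.142<C_*<1.145 .
\]
\end{enumerate}
Statements (ii) and (iii) are conditional on the density staying below an arbitrary ceiling, such as the Planck density. They hold for every initial state below the ceiling, including the false vacuum. The general formulas are Equations (\ref{frozen}), (\ref{gammalaw}) and (\ref{main})--(\ref{cstar}).

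Several ingredients have a history. Exact stationary distributions for oscillators with energy-dependent damping go back to Caughey \cite{caughey}, and Section \ref{s3} applies his idea. The mean equation of state of a noiseless oscillating field is due to Turner \cite{turner}; for rigorous results see \cite{rendall,ahu}. The importance of noise for the homogeneous inflaton late in reheating was pointed out in \cite{rhs}. A law $\Lambda\propto a^{-2}$ was postulated by Chen and Wu \cite{chenwu}. Deterministic cosmologies with a diffusing fluid were studied in \cite{calogero,hfluid}, and \cite{hfluid} contains a particular solution linear in time. Our method combines stochastic averaging \cite{khas} with perturbed test functions \cite{kushner}. Here there is no external small parameter, and the averaging has to be controlled over an infinite time, in which the field may return to the false vacuum.

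Section \ref{s2} defines the model, and Section \ref{s3} treats a frozen scale factor. Section \ref{s4} estimates the energy near the ground state, and Section \ref{s5} shows that the field gets there. The stationary distribution of $a^2\rho$ is derived in Section \ref{s6} and the decay of the cosmological term in Section \ref{s7}.

\section{The Stochastic Wave Equation and the Friedmann Equation}\label{s2}

Let $\phi\in\mathbb R^D$ be a homogeneous field in the metric $ds^2=dt^2-a^2d\mathbf x^2$, and let $\Pi=\partial_t\phi$. The energy density and the Hubble rate are
\begin{equation}\label{fried}
\rho=\tfrac12|\Pi|^2+V(\phi),\qquad H=\kappa\sqrt\rho .
\end{equation}
The evolution is given by $d\phi=\Pi\,dt$, $da=Ha\,dt$ and
\begin{equation}\label{sde}
d\Pi=-(3H\Pi+\nabla V)\,dt+\gamma a^{-3/2}dB+\frac{3}{2\pi}H^{5/2}\circ dW .
\end{equation}
Here $\gamma>0$, $B$ and $W$ are independent Brownian motions in $\mathbb R^D$, and $\circ$ is the Stratonovich product. These are Equations (6) and (7) of \cite{haba}. As in that paper, we drop the spatial gradients and the terms proportional to the environmental friction $\beta\gamma^2$, and we impose the Friedmann equation on each realization of the noise. We keep the acceleration, the kinetic energy and the dynamics of $a$.

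The equations lose their meaning at very high density. We therefore fix a ceiling $\rho_*$ and stop the process at the first time $\zeta$ at which $\rho=\rho_*$. We write $\langle\cdot\rangle$ for the expectation at time $t$ conditional on $t<\zeta$, and $S=\{\zeta=\infty\}$. The initial scale factor is a fixed number $a_0>0$. The initial $(\phi,\Pi)$ may have any distribution on $\{\rho<\rho_*\}$.

We make two assumptions on the potential.
\begin{enumerate}
\item[(A)] $V\ge0$ is smooth, and the set $\{V<\rho_*\}$ is bounded and connected.
\item[(B)] $V$ has at least one zero. At each zero its Taylor series begins with a positive definite homogeneous polynomial of degree $2n$, with the same $n\geq1$ for all zeros.
\end{enumerate}
The zeros are then finite in number. Local minima with $V>0$ are allowed. The two potentials of \cite{haba},
\[
V=\frac g4\Big(\phi^2-\frac{\mu^2}g\Big)^2,\qquad V=\frac{g_4}4\Big(\phi^2-\frac{\mu^2}g\Big)^4,
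\]
satisfy (A) and (B) with $n=1$ and $n=2$ whenever $\rho_*>V(0)$.

The results will be expressed through the numbers
\begin{equation}\label{par}
\theta=\frac{2n}{n+1},\qquad \alpha=\frac{2D}{3\theta}+\frac13,\qquad \lambda=\frac{9\theta}2-3,\qquad \ell=\frac{9\theta}{8\lambda}.
\end{equation}
Note that $1\le\theta<2$, $\alpha>2/3$ and $\lambda\geq3/2$. For $D=n=1$ we have $\theta=\alpha=1$, $\lambda=3/2$ and $\ell=3/4$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Stationary Probability Distribution at a Frozen Scale Factor}\label{s3}

In the saddle-point calculation of \cite{haba}, only the value $a_c$ of $a(\phi)$ at the minimum enters the leading term. In this section we accordingly replace $\gamma a^{-3/2}$ by the constant $\gamma_c=\gamma a_c^{-3/2}$, but we do not assume slow roll. Put $q(\rho)=\frac3{2\pi}H^{5/2}$ and
\[
\cL_0=\Pi\cdot\nabla_\phi-\nabla V\cdot\nabla_\Pi .
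\]
The Fokker--Planck equation reads
\begin{equation}\label{fp}
\partial_tP=-\cL_0P+\nabla_\Pi\cdot\Big(3H\Pi P+\frac{\gamma_c^2}2\nabla_\Pi P+\frac q2\nabla_\Pi(qP)\Big).
\end{equation}
For $P=f(\rho)$ we have $\cL_0P=0$. The last bracket equals $\Pi$ times $3Hf+\frac12(\gamma_c^2+q^2)f'+\frac12qq'f$, which vanishes for
\begin{equation}\label{exact}
f(\rho)=\Big(1+\frac{q(\rho)^2}{\gamma_c^2}\Big)^{-1/2}\exp\Big(-\int_0^\rho\frac{6\kappa\sqrt{v}\,dv}{\gamma_c^2+q(v)^2}\Big).
\end{equation}
This is an exact stationary solution with both noises. It has no flux through $\rho=\rho_*$, so in this section we take the ceiling to be reflecting.

Let $\Lambda$ be the mean of $\rho$ in the normalized distribution (\ref{exact}). Put $\rho=\rho_cz$ with $\rho_c=(\gamma_c^2/4\kappa)^{2/3}$. Then $q^2/\gamma_c^2=C\gamma_c^{4/3}z^{5/2}$, so $f\to\exp(-z^{3/2})$ locally uniformly as $\gamma_c\to0$. Where $q\le\gamma_c$ we have $f\le\exp(-z^{3/2}/2)$. On the remaining part of the bounded phase space, $f\le\exp(-c\gamma_c^{-4/5})$, which is negligible against every power of $\gamma_c$.

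By (B) and scaling, the phase-space volume of $\{\rho<v\}$ is asymptotic to $cv^{D/2+D/2n}=cv^{D/\theta}$ as $v\to0$. It is at most $Cv^{D/\theta}$ for all $v\le\rho_*$. Hence
\[
\frac{\Lambda}{\rho_c}\to\frac{\int_0^\infty z^{D/\theta}e^{-z^{3/2}}dz}{\int_0^\infty z^{D/\theta-1}e^{-z^{3/2}}dz},
\]
that is,
\begin{equation}\label{frozen}
\Lambda\sim\frac{\Gamma(\alpha+\frac13)}{\Gamma(\alpha-\frac13)}\,\frac{\gamma^{4/3}}{(4\kappa)^{2/3}a_c^2}\qquad(\gamma\to0).
\end{equation}

The exponent $4/3$ therefore does not depend on slow roll, on $D$ or on $n$. However, Equation (\ref{frozen}) also shows the weakness of the remaining approximation. A positive energy density makes $a$ grow without bound, and this lowers the right-hand side. From now on $a$ evolves.

\section{Expectation Value of the Energy Density near the Ground State}\label{s4}

We rescale $\phi,\Pi$ by the factor $\kappa$, rescale $V,\rho,\rho_*$ by $\kappa^2$, and rescale $a$ by $(\kappa\gamma)^{-2/3}$. Then $H=\sqrt\rho$, and $\gamma$ survives only in the initial value of $a$. We use these units until the final formulas. Let
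\[
u=a^{-2},\qquad w=\rho+u,\qquad r=aH=\sqrt{\rho/u},\qquad k=6G/\pi .
\]
The generator of $(\phi,\Pi,u)$ is $\cL=\cL_0+\cL_1$, where
\begin{equation}\label{gen}
\cL_1=-\big(3\rho^{1/2}-\tfrac58k\rho^{3/2}\big)\Pi\cdot\nabla_\Pi+\tfrac12\big(u^{3/2}+k\rho^{5/2}\big)\triangle_\Pi-2\rho^{1/2}u\,\partial_u .
\end{equation}
The square root of a smooth non-negative function is locally Lipschitz. Hence there is a unique strong Markov solution up to the time $\zeta$.

The quadratic variation of $\Pi$ has a positive rate, so the occupation formula gives $\Pi\ne0$ for almost every $t$. Thus $N=\ln a$ is strictly increasing and $dt=dN/H$. We denote by $t_N$ the time at which $\ln a=N$.

For a function $\Phi(\rho,u)$, Equation (\ref{gen}) gives
\begin{equation}\label{split}
\begin{split}
\cL\Phi={}&\bar\cL\Phi+(|\Pi|^2-\theta\rho)\,h_\Phi\\
&+\tfrac58k\rho^{3/2}|\Pi|^2\Phi_\rho+\tfrac12k\rho^{5/2}(D\Phi_\rho+|\Pi|^2\Phi_{\rho\rho}),
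\end{split}
\end{equation}
where $h_\Phi=-3\rho^{1/2}\Phi_\rho+\frac12u^{3/2}\Phi_{\rho\rho}$ and
\[
\bar\cL=-3\theta\rho^{3/2}\partial_\rho-2\rho^{1/2}u\,\partial_u+\tfrac12u^{3/2}(D\partial_\rho+\theta\rho\,\partial_\rho^2).
\]

\paragraph{The virial identity.}
We first show how to remove the oscillating term $|\Pi|^2-\theta\rho$. Let $U=\{w<\varepsilon\}$, with $\varepsilon<\rho_*$ so small that $U$ splits into disjoint neighborhoods of the zeros of $V$. Let $x$ be the displacement of $\phi$ from the nearest zero. By (B), on $U$ we have $|x|\le Cw^{1/2n}$ and $x\cdot\nabla V=2nV+O(|x|V)$. Therefore
\begin{equation}\label{virial}
\cL_0(x\cdot\Pi)=|\Pi|^2-x\cdot\nabla V=(n+1)(|\Pi|^2-\theta\rho)+O(|x|\rho).
\end{equation}
For real $p$ and $Q\in C^2[0,1]$ define
\[
h=w^{p-1/2}Q(\rho/w),\qquad \chi=\frac{x\cdot\Pi}{n+1}\,h .
\]
We have $\cL_0h=0$, and $\cL_1$ does not act on $x$. The vector $\Pi h$ is $O(w^p)$, its $\Pi$-gradient is $O(w^{p-1/2})$, and its $\Pi$-Laplacian and $u$-derivative are $O(w^{p-1})$. The corresponding coefficients in (\ref{gen}) are $O(w)$, $O(w^{3/2})$ and $O(w^{3/2})$. Together with (\ref{virial}), this gives on $U$
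\begin{equation}\label{corr}
|\chi|\le Cw^{p+\frac1{2n}},\qquad \big|\cL\chi-(|\Pi|^2-\theta\rho)h\big|\le Cw^{p+\frac12+\frac1{2n}} .
\end{equation}
No ergodicity of the noiseless motion is needed, and this is why $D$ can be arbitrary.

\paragraph{A Lyapunov function.}
Take $\Phi=\rho^2-\rho u+bu^2$, with $b\ge1$ so large that
\[
(3\theta+2)r^3+(D+\theta)r^2\le r^5+4br\qquad\text{for all }r\geq0 .
\]
Then $\Phi$ is comparable to $w^2$. Direct calculation gives
\begin{align*}
u^{-5/2}\bar\cL\Phi&=-6\theta r^5+(3\theta+2)r^3+(D+\theta)r^2-4br-\tfrac D2\\
&\le-\tfrac12(1+r^5),\\
u^{-5/2}(\bar\cL+4H)\Phi&=-(6\theta-4)r^5+(3\theta-2)r^3+(D+\theta)r^2-\tfrac D2\\
&\le-\tfrac12(1+r^5)+4br .
\end{align*}
The function $h_\Phi$ equals $w^{3/2}$ times a continuous function of $\rho/w$. Approximate that function uniformly within $\delta$ by a polynomial $Q$. Form $\chi$ with $p=2$, and put $F=\Phi-\chi$. By (\ref{split}) and (\ref{corr}),
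\[
|\cL F-\bar\cL\Phi|+4H|\chi|\le\big(2\delta+Cw^{1/2n}\big)w^{5/2}.
\]
We choose first $\delta$ and then $\varepsilon$ small, and keep this $\varepsilon$ fixed. On the closure of $U$ we obtain
\begin{gather}
cw^2\le F\le Cw^2,\qquad \cL F\le-cF^{5/4},\label{lyap1}\\
\cL F+4HF\le-\tfrac14\big(\rho^{5/2}+u^{5/2}\big)+4bHu^2 .\label{lyap2}
\end{gather}

\paragraph{Estimates in cosmic time.}
Let the process start in $U$, and let $\tau$ be its exit time from $U$. Put $m(t)=\E[F_t;t<\tau]$. By (\ref{lyap1}) and Jensen's inequality,
\[
m(t)\le m(s)-c\int_s^tm(v)^{5/4}dv\qquad(s<t).
\]
So $m^{-1/4}$ grows at least linearly, and $m(t)\le Ct^{-4}$. Moreover, $F_{t\wedge\tau}$ is a positive supermartingale, and $F_\tau\ge c\varepsilon^2$. Uniformly in the starting point, it follows that
\begin{equation}\label{well}
\E[w_t^2;t<\tau]\le Ct^{-4},\qquad\Pr(t<\tau<\infty)\le Ct^{-4},\qquad \Pr(\tau<\infty)\le Cw_0^2 .
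\end{equation}
On $\{\tau=\infty\}$ the supermartingale converges almost surely, and its limit is $0$ by Fatou's lemma. On this event $\rho\to0$ and $a\to\infty$, so every $t_N$ is finite.

\paragraph{Estimates in e-fold time.}
Here the constants may depend on the starting point, but not on $N$. The function $R=F/u^2$ is comparable to $1+r^4$. Equation (\ref{lyap2}) implies
\[
\cL R\le H\big(4b-\tfrac14r^4\big)\le H(C-cR).
\]
Thus $a^c(R-C/c)$ is a supermartingale up to $t_N\wedge\tau$, and $\E[R(t_N);t_N<\tau]$ is bounded in $N$. Using $\cL R\le CH$ for one more e-fold, we get
\begin{equation}\label{mom}
\E\big[r(t_{N+s}\wedge\tau)^4;\ t_N<\tau\big]\le C,\qquad 0\le s\le1 .
\end{equation}

We also need to know that $r$ is rarely small. Let $\Psi(z)=(z+\eta)^{3/4}$, where $0<\eta\le1$ and $z=r^2$. Since $|\Pi|^2/u\le2z$, we have $D\Psi'+|\Pi|^2\Psi''/u\ge\frac12\Psi'$. The terms of $\cL\Psi$ containing $k$ are then non-negative, and
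\[
\cL\Psi\ge H\Psi'\Big(\frac1{4r}-4r^2\Big).
\]
Apply It\^o's formula between $t_N$ and $t_{N+1}\wedge\tau$, on the event $t_N<\tau$. The expectations of $\Psi$ and of $r^2\Psi'\le r^{3/2}$ are bounded by (\ref{mom}), uniformly in $\eta$. Letting $\eta\to0$ by monotone convergence gives
\begin{equation}\label{neg}
\E\int_N^{N+1}\mathbf 1_{\{t_v<\tau\}}\,r(t_v)^{-3/2}\,dv\le C .
\end{equation}

\section{Descent from the False Vacuum}\label{s5}

We now allow any initial state. By (\ref{well}) there is an $\varepsilon_1<\varepsilon$ such that $\Pr(\tau<\infty)\le\frac12$ for every starting point in $K=\{w\le\varepsilon_1\}$. Let $\sigma$ be the time of entrance into $K$. We claim that there are $T_0,p_0>0$ such that
\begin{equation}\label{enter}
\Pr(\sigma\wedge\zeta\le T_0)\ge p_0
\end{equation}
for every starting point with $\rho<\rho_*$ and $a\ge a_0$. The proof follows the usual argument for the support theorem.

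Fix a point $\phi_1$ with $0<V(\phi_1)<\varepsilon_1/4$. Choose $T_0>1$ so that $u$ falls below $\varepsilon_1/2$ whenever $\rho\ge V(\phi_1)/2$ throughout $[1,T_0]$. Let $\psi(t)$ be the cubic path on $[0,1]$ which starts with the given position and velocity and ends at rest at $\phi_1$. Put $\psi=\phi_1$ afterwards. Its acceleration is bounded uniformly in the starting point.

Let $X=\Pi-\partial_t\psi$. If $\delta$ is small and $|X|<\delta$ on $[0,T_0]$, then $V(\phi_1)/2\le\rho\le\varepsilon_1/2$ on $[1,T_0]$. In that case the process is in $K$ at time $T_0$.

Before $\sigma\wedge\zeta$ the drift of $X$ is bounded. Its diffusion matrix is $u^{3/2}+k\rho^{5/2}$ times the identity, and this factor lies between two positive constants because $w>\varepsilon_1$. After $\sigma\wedge\zeta$ continue $X$ as a Brownian motion. Girsanov's theorem removes the drift on $[0,T_0]$ by a density with uniformly bounded second moment. Under the new measure $X$ is a Brownian motion run with a clock of bounded speed. It therefore stays in $\{|X|<\delta\}$ with probability at least $c$. By the Schwarz inequality, this event has probability at least some $p_0>0$ under the original measure. On it we have $\sigma\wedge\zeta\le T_0$, which proves (\ref{enter}). By the Markov property, $\sigma\wedge\zeta$ has a uniform exponential tail.

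For a given starting point we can instead choose a path $\psi$ which brakes quickly, moves slowly to $\phi_1$ inside the connected set $\{V<\rho_*\}$, and then rests. Its energy stays below $\rho_*$, and the same argument gives $\Pr(\sigma<\zeta)>0$. Hence $\Pr(S)>0$.

Let $\sigma_1=\sigma$. Let $\tau_j$ be the first exit from $U$ after $\sigma_j$, and let $\sigma_{j+1}$ be the next entrance into $K$. These times are set to $\infty$ if they do not occur before $\zeta$. Then $\Pr(\sigma_{j+1}<\infty)\le\Pr(\tau_j<\infty)\le2^{-j}$. Up to a null set we therefore have the disjoint union
\begin{equation}\label{union}
S=\bigcup_{j\ge1}\{\sigma_j<\infty,\ \tau_j=\infty\}.
\end{equation}
In particular, almost surely on $S$ the field converges to a zero of $V$, and $a\to\infty$.

Let $T$ be the last finite $\sigma_j$ on $S$, and let $T=\zeta$ otherwise. Then
\[
T=\sigma_1\wedge\zeta+\sum_j\mathbf 1_{\{\tau_j<\infty\}}\big[(\tau_j-\sigma_j)+(\sigma_{j+1}\wedge\zeta-\tau_j)\big].
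\]
By (\ref{well}), (\ref{enter}) and the strong Markov property, the $j$th term has third moment at most $C2^{-j}$. Minkowski's inequality gives $\E T^3<\infty$.

If $T\le t/2$ and $t<\zeta$, then $\sigma_j\le t/2$ and $\tau_j>t$ for some $j$. Applying the first bound in (\ref{well}) at the time $\sigma_j$, we find
\begin{equation}\label{ui}
\E[\rho_t^{3/2};t<\zeta]\le\rho_*^{3/2}\Pr(T>t/2)+Ct^{-3}\sum_j\Pr(\sigma_j<\infty)\le Ct^{-3}.
\end{equation}
This already excludes a residual cosmological constant. It also shows that $tH_t$ and $t^2\rho_t$ are uniformly integrable.

\section{The Rescaled Energy and Its Stationary Probability Distribution}\label{s6}

Let $y=r^3=(\rho/u)^{3/2}$, and write $y_N=y(t_N)$. As a function of $(\phi,\Pi,u)$, $y$ is continuously differentiable, and twice so in $\Pi$. Hence It\^o's formula applies. Put $\vartheta=|\Pi|^2/\rho\in[0,2]$. Per unit e-fold time, the drift and the quadratic variation of $y$ are exactly
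\begin{equation}\label{ycoef}
\Big(3-\frac{9\vartheta}2\Big)y+\Big(\frac{3D}4+\frac{3\vartheta}8\Big)(1+k\rho y)+\frac{15}{16}k\vartheta\rho y
\quad\text{and}\quad \frac94\vartheta y(1+k\rho y).
\end{equation}
Setting $\vartheta=\theta$ and $\rho=0$ leads to the operator
\begin{equation}\label{A}
\cA=\lambda\big(\ell y\,\partial_y^2+(\alpha\ell-y)\partial_y\big).
\end{equation}
This generates Feller's square-root diffusion \cite{feller}. Its martingale problem on $[0,\infty)$ is well posed \cite{ikeda}, and its transition law is given by
\begin{equation}\label{lap}
\E\big[e^{-zY_s}\,\big|\,Y_0=y\big]=d^{-\alpha}\exp\big(-yze^{-\lambda s}/d\big),\qquad d=1+\ell z(1-e^{-\lambda s}).
\end{equation}
From now on $(Y_s)_{s\in\mathbb R}$ denotes the stationary version, for which $Y_s$ has density proportional to $y^{\alpha-1}e^{-y/\ell}$. We shall prove that $s\mapsto y_{N+s}$ converges in law to $Y$ as $N\to\infty$, in the topology of locally uniform convergence.

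Assume first that the process starts in $K$, and condition on $\tau=\infty$, an event of probability at least $\frac12$. Before $\tau$, the two expressions in (\ref{ycoef}) are bounded by $C(1+y)$ and $C(1+y)^2$. By (\ref{mom}), the values at the left end of any interval $[N-M,N+M]$ are tight. The Burkholder and Gronwall inequalities and Kolmogorov's criterion then give tightness of the stopped processes on $[-M,M]$. Conditioning preserves tightness.

To identify the limit points, let $f$ be smooth with compact support in $[0,\infty)$. On its support $\rho=O(e^{-2N})$, so
\begin{equation}\label{Lf}
\cL f(y)=H\big[\cA f(y)+(\vartheta-\theta)\,\omega(y)+O(e^{-2N})\big],
\end{equation}
where $\omega=(\frac38-\frac92y)f'+\frac98yf''$. Fix $s_1<s_2$. Let $Z$ be any random variable with $|Z|\le1$ which is determined by the past at time $t_{N+s_1}$. We claim that
\begin{equation}\label{avg}
\E\Big[Z\int_{N+s_1}^{N+s_2}\mathbf 1_{\{t_v<\tau\}}(\vartheta-\theta)\,\omega(y)\,dv\Big]\to0,
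\end{equation}
uniformly in $Z$.

Split $\omega=\omega_1+\omega_2$, where $\omega_1$ is smooth with compact support in $(0,\infty)$, and $\omega_2$ is supported in $\{r\le\eta\}$ and bounded independently of $\eta$. By (\ref{neg}), $\omega_2$ contributes at most $C\eta^{3/2}$.

For $\omega_1$ use (\ref{corr}) with $p=0$ and $h=\omega_1(y)/\sqrt\rho$. This function has the required form, and $(|\Pi|^2-\theta\rho)h=H(\vartheta-\theta)\omega_1$. On the support of $h$, the quantities $w$, $\rho$ and $u$ are comparable. Therefore
\[
\chi=O(e^{-N/n}),\qquad \cL\chi=H\big[(\vartheta-\theta)\omega_1+O(e^{-N/n})\big].
\]
It\^o's formula for $\chi$, stopped at $\tau$, shows that $\omega_1$ contributes $O(e^{-N/n})$. Letting $N\to\infty$ and then $\eta\to0$ proves (\ref{avg}).

Since $H$ is bounded, $t_N$ tends to infinity uniformly. Hence $\Pr(t_{N+s_1}<\tau<\infty)\to0$, and in the expectation of a bounded variable the event $\{t_{N+s_1}<\tau\}$ may be replaced by $\{\tau=\infty\}$. Equations (\ref{Lf}) and (\ref{avg}) now give
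\[
\E\Big[Z\Big(f(y_{N+s_2})-f(y_{N+s_1})-\int_{s_1}^{s_2}\cA f(y_{N+s})\,ds\Big)\,\Big|\,\tau=\infty\Big]\to0 .
\]
Take for $Z$ a bounded continuous function of finitely many values $y_{N+s}$ with $s\le s_1$. It follows that every limit point solves the martingale problem for $\cA$ on the whole line. By (\ref{mom}), its means are bounded uniformly in $s$. Sending the initial time to $-\infty$ in (\ref{lap}) shows that each marginal has Laplace transform $(1+\ell z)^{-\alpha}$. Hence the limit is $Y$.

For a general initial state, apply this result at the time $\sigma_j$ on each event in (\ref{union}), and sum by dominated convergence. Thus, conditionally on $S$, the process $y_{N+s}$ converges in law to $Y_s$. In the original units $y=\kappa a^3\rho^{3/2}/\gamma^2$. We have proved in particular that, as the number of e-folds tends to infinity,
\begin{equation}\label{gammalaw}
a^2\rho\ \longrightarrow\ \gamma^{4/3}\Big(\frac{\ell X_\alpha}{\kappa}\Big)^{2/3}\quad\text{in law,}
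\end{equation}
where $X_\alpha$ has the density $z^{\alpha-1}e^{-z}/\Gamma(\alpha)$. For $D=n=1$ it is exponentially distributed, which gives statement (ii) of the Introduction.

\section{The Cosmological Term at Large Time}\label{s7}

We return to the rescaled units and again start in $K$, conditioning on $\tau=\infty$. Let $N_0$ be the starting value of $\ln a$. Since $dt=e^Ny^{-1/3}dN$,
\[
J_N(s):=e^{-N}t_{N+s}=\int_{N_0-N}^se^v\,y_{N+v}^{-1/3}\,dv .
\]
Restrict the integral to $v\ge-M$ and replace $y^{-1/3}$ by $\min(y^{-1/3},M)$. The result is a continuous functional of the path. By (\ref{neg}), for bounded $s$ the mean error is at most $C(e^{-M}+M^{-1/2})$, uniformly in $N$. The same bound holds for $Y$, because $\E Y_0^{-1/2}<\infty$. Therefore $(y_{N+\cdot},J_N)$ converges in law, locally uniformly, to $(Y,J)$, where
\[
J(s)=\int_{-\infty}^se^vY_v^{-1/3}dv .
\]
A shift of the time origin by $\sigma_j$ changes $J_N$ only by $e^{-N}\sigma_j$. By (\ref{union}), the convergence therefore holds for every initial state, conditionally on $S$.

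The function $J$ is continuous and strictly increasing. Since $J(s)$ has the law of $e^sJ(0)$, it maps $\mathbb R$ onto $(0,\infty)$. Inversion is continuous at such functions. Put $\nu=J^{-1}(1)$ and take $N=\ln t$, so that $\ln(a_t/t)=J_N^{-1}(1)$. We obtain the joint convergence in law
\begin{equation}\label{coast}
\frac{a_t}t\to e^\nu,\qquad tH_t\to\xi:=e^{-\nu}Y_\nu^{1/3}.
\end{equation}
As $\Pr(t<\zeta<\infty)\to0$, the same limits hold conditionally on $t<\zeta$. By (\ref{ui}), the first two moments of $tH_t$ converge to those of $\xi$.

It remains to compute these moments. The process $Z_s=e^{-s}Y_s^{1/3}J(s)$ is stationary, $\xi=Z_\nu$, and $d\ln J/ds=1/Z_s$ for almost every $s$. A shift of $Y$ by $\ln z$ shows that $Z_{J^{-1}(z)}$ has the law of $\xi$ for every $z>0$. Also $(Z_s,J(s))$ has the law of $(Z_0,e^sJ(0))$. Hence, for $f\ge0$,
\begin{align*}
\E f(\xi)&=\E\int_1^ef\big(Z_{J^{-1}(z)}\big)\frac{dz}z
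=\int_{\mathbb R}\E\Big[\frac{f(Z_s)}{Z_s};\ 1\le J(s)\le e\Big]ds\\
&=\E\Big[\frac{f(Z_0)}{Z_0}\int_{\mathbb R}\mathbf 1_{\{1\le e^sJ(0)\le e\}}ds\Big]=\E\frac{f(Z_0)}{Z_0}.
\end{align*}
In particular $\E\xi=1$, and
\begin{equation}\label{xi2}
C_*:=\E\xi^2=\E Z_0=\int_0^\infty e^{-v}\,\E\big[Y_0^{1/3}Y_{-v}^{-1/3}\big]dv .
\end{equation}

With respect to the stationary distribution, the Laguerre polynomials $L_i^{(\alpha-1)}(y/\ell)$ form a complete orthogonal system of eigenfunctions of $\cA$ \cite{kt}. The eigenvalues are $-\lambda i$ and the squared norms are $(\alpha)_i/i!$, where $(\alpha)_i$ is the rising factorial. Rodrigues' formula gives
\[
\E\big[Y_0^{p}L_i^{(\alpha-1)}(Y_0/\ell)\big]=\ell^p\,\frac{\Gamma(\alpha+p)}{\Gamma(\alpha)}\,\frac{(-p)_i}{i!}.
\]
Both $y^{1/3}$ and $y^{-1/3}$ are square integrable, because $\alpha>2/3$. We may therefore expand the correlation function in (\ref{xi2}) and integrate term by term.

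In the original units the result is the following. Under (A) and (B), for every $\gamma>0$ and every initial state, $a_t/((\kappa\gamma)^{2/3}t)$ converges in law to $e^\nu$, and
\begin{equation}\label{main}
\lim_{t\to\infty}t\langle H_t\rangle=1,\qquad \lim_{t\to\infty}t^2\langle\rho_t\rangle=\frac{3C_*}{8\pi G},
\end{equation}
where
\begin{equation}\label{cstar}
C_*=\frac{\Gamma(\alpha+\frac13)\Gamma(\alpha-\frac13)}{\Gamma(\alpha)^2}\sum_{i=0}^\infty\frac{(\frac13)_i(-\frac13)_i}{i!\,(\alpha)_i\,(1+\lambda i)} .
\end{equation}
Since $0\le V\le\rho$, the mean potential energy is $O(t^{-2})$ as well.

All terms in (\ref{cstar}) with $i\ge1$ are negative. Without the factors $1+\lambda i$, Gauss's summation formula shows that the sum is the inverse of the prefactor. Hence $C_*$ lies strictly between $1$ and the prefactor.

For the double-well potential the prefactor is $2\pi/(3\sqrt3)$, and the terms with $i\le5$ add up to $0.94615$. By Gauss's formula, the terms with $i\ge6$, taken without the factors $1+\lambda i\ge10$, add up to $-0.0168$. The true remainder therefore lies between $-0.0017$ and $0$. This gives $1.142<C_*<1.145$.

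\section{Summary and Conclusions}\label{s8}

We have found the large-time behavior of the stochastic wave equation coupled to the Friedmann equation, without slow roll and without prescribing the scale factor. The exponent $4/3$ of \cite{haba} is correct, and it is the same for any number of fields and any order of the minimum. The quantity it describes, however, is $a^2\rho$. The constant $\Lambda$ appears when the scale factor is frozen.

When the scale factor evolves, the expansion dilutes the thermal noise that sustains the energy, and the universe coasts. The strength of the noise fixes only the normalization of $a$, so it cancels from the cosmological term as a function of time. The limit (\ref{main}) is independent of $\gamma$, of the couplings, of the initial state and of the ceiling $\rho_*$. The quantum noise ensures the escape from false vacua but does not enter the limit.

These are results about the model (\ref{fried})--(\ref{sde}). Like \cite{haba}, it omits the environmental friction $\beta\gamma^2$, which would become comparable to $3H$ at times of order $(\beta\gamma^2)^{-1}$. We have not treated that friction, the compensating dark energy introduced in \cite{hint,hepj}, or potentials with a continuum of ground states. Nor have we estimated how the onset time of the coasting regime depends on $\gamma$.

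\end{document}
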